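# The Lovász–Schrijver and Lasserre ranks of a graph are hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of computing how many rounds a semidefinite lift-and-project hierarchy needs to reach the stable set polytope of a given graph. For every $\varepsilon>0$, we show that it is NP-hard to distinguish $N$-node graphs of rank at most $N^{\varepsilon}$ from those of rank at least $N^{1-\varepsilon}$. This holds for the Lovász–Schrijver operator $\mathrm{LS}_+$, for the Lasserre hierarchy, and for every hierarchy between them. We also construct, from any $n$-node graph $\Gamma$, a graph on $5n+4$ nodes whose $\mathrm{LS}_+$-rank is exactly $\alpha(\Gamma)+1$.

## 1. Introduction

The theta body of a graph $G$ coincides with the stable set polytope $\mathrm{STAB}(G)$ precisely when $G$ is perfect [8], and perfect graphs can be recognized in polynomial time [5]. So one can decide efficiently whether the basic semidefinite relaxation of the stable set problem is exact on a given graph.

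When it is not exact, two hierarchies are commonly used to strengthen it. One iterates the operator $\mathrm{LS}_+$ of Lovász and Schrijver [14]. The other is the Lasserre hierarchy [10, 11], whose levels are the higher theta bodies of Gouveia, Parrilo and Thomas [6]. We write $r_+(G)$ and $r_{\rm Las}(G)$ for the first level at which each of them reaches $\mathrm{STAB}(G)$.

Much is known about these ranks for particular graphs. Bianchi, Escalante, Nasini and Tunçel [2] studied the graphs with $r_+(G)\le1$. Lipták and Tunçel [13] proved that $r_+(G)\le |V(G)|/3$ and introduced the stretching of a node. Au and Tunçel [1] used stretched cliques to show that this bound is attained. Linear lower bounds on $r_{\rm Las}$ follow from the work of Grigoriev [7] and Schoenebeck [15].

Here we ask whether the rank of a *given* graph can be computed, or at least estimated, in polynomial time. The closest result we know is due to Laurent and Vargas [12]. They showed that it is NP-hard to decide whether a standard quadratic program has finitely many minimizers, a condition tied to the finite convergence of Lasserre's hierarchy for the Motzkin–Straus formulation. In our setting convergence is always finite, and we know of no published hardness result for the number of levels.

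We determine the approximability of both ranks up to a factor $N^{o(1)}$.

**Theorem 1.** *For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish between the following two cases for a graph $G$ on $N$ nodes:*

1. *$r_+(G)\le N^{\varepsilon}$ and $r_{\rm Las}(G)\le N^{\varepsilon}$;*
2. *$r_+(G)\ge N^{1-\varepsilon}$ and $r_{\rm Las}(G)\ge N^{1-\varepsilon}$.*

Both ranks are at most $N$, so the exponent is best possible. For $\mathrm{LS}_+$ we also obtain a reduction with no loss.

**Theorem 2.** *Given a graph $\Gamma$ on $n$ nodes, one can construct in polynomial time a graph $S(\Gamma)$ on $5n+4$ nodes such that*
$$r_+(S(\Gamma))=\alpha(\Gamma)+1 .$$

Both proofs rest on the same observation. The stability number bounds the rank from above. We build graphs in which a large stable set of the input forces an induced subgraph of large rank, while the stability number hardly grows.

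Section 2 contains the definitions and the known results that we use. We prove Theorem 1 in Section 3 and Theorem 2 in Section 4. The proof of one statement on the $\mathrm{LS}_+$ operator is postponed to Section 5. Section 6 gives further consequences and the questions left open.

## 2. Definitions and preliminary results

### 2.1. Graphs and the stable set polytope

All graphs are finite and simple. We denote by $\alpha(G)$ the largest size of a stable set of $G$. Two disjoint node sets are *complete* to each other if all edges between them are present.

We work in $\mathbb R^{\{0\}\cup V(G)}$, with unit vectors $e_0$ and $e_v$ for $v\in V(G)$. For a stable set $T$ we put
$$z_T=e_0+\sum_{v\in T}e_v .$$
Thus $\mathrm{STAB}(G)$ is the section at $x_0=1$ of the cone generated by the vectors $z_T$.

### 2.2. The $\mathrm{LS}_+$ operator

Let $\mathcal K^0(G)$ be the cone defined by $0\le x_v\le x_0$ for all nodes $v$ and $x_u+x_v\le x_0$ for all edges $uv$. Given $\mathcal K^k(G)$, let $\mathcal K^{k+1}(G)$ consist of the vectors $Ye_0$, where $Y$ is a symmetric positive semidefinite matrix such that
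$$Ye_0=\operatorname{diag}(Y),\qquad Ye_v\in\mathcal K^k(G),\qquad Y(e_0-e_v)\in\mathcal K^k(G)\quad\text{for all } v\in V(G). \tag{1}$$

These are nested convex cones, and each contains every $z_T$. The section of $\mathcal K^k(G)$ at $x_0=1$ is $\mathrm{LS}_+^k(G)$. The rank $r_+(G)$ is the least $k$ with $\mathrm{LS}_+^k(G)=\mathrm{STAB}(G)$.

### 2.3. The Lasserre hierarchy

For $k\ge1$, consider the vectors $y$ indexed by node sets of size at most $2k$ such that:

- $y_\emptyset=1$;
- $y_S=0$ whenever $S$ contains an edge;
- the matrix $(y_{S\cup S'})_{|S|,|S'|\le k}$ is positive semidefinite.

The set of all resulting points $(y_{\{v\}})_{v\in V(G)}$ is $\mathrm{Las}^k(G)$. The rank $r_{\rm Las}(G)$ is the least $k$ with $\mathrm{Las}^k(G)=\mathrm{STAB}(G)$.

**Theorem 3** ([14, 11, 6]). *For every nonempty graph $G$,*
$$r_+(G)\le\alpha(G)\qquad\text{and}\qquad r_{\rm Las}(G)\le\alpha(G).$$
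*Moreover, $\mathrm{Las}^{k+1}(G)\subseteq \mathrm{LS}_+^k(G)$ for every $k\ge0$. In particular, $r_+(G)\ge r_{\rm Las}(G)-1$.*

### 2.4. Two known lower bounds

The first is Zuckerman's derandomization [17] of Håstad's theorem [9]. We state it in the form produced by its proof. That proof applies the reduction of Feige, Goldwasser, Lovász, Safra and Szegedy to a verifier with perfect completeness, and after complementation the accepting configurations of each random string form a clique.

**Theorem 4** ([17]). *Let $\eta>0$. Suppose we are given a graph $\Gamma$ and a partition of its nodes into nonempty cliques $Q_1,\dots,Q_M$, each of size at most $M^\eta$. It is NP-hard to distinguish between $\alpha(\Gamma)=M$ and $\alpha(\Gamma)\le M^{\eta}$.*

The second is Grigoriev's lower bound for Tseitin's parity equations on explicit expanders. Polynomials below are regarded as functions of $0/1$ variables. For an assignment $a$ to some of the variables, $\mathbf 1_a$ denotes the indicator function of $a$. Its degree is the number of assigned variables.

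**Theorem 5** ([7]; see also [15]). *There are constants $c>0$ and $t$ with the following property. For every sufficiently large $M$, one can construct in time polynomial in $M$ an unsatisfiable system of $m$ linear equations over $\mathbb F_2$, with $cM\le m\le M$ and at most $t$ variables in each equation. For this system there is a linear functional $L$ on the polynomials of degree at most $cm$ such that:*

1. *$L(1)=1$;*
2. *$L(f^2)\ge0$ whenever $\deg f\le cm/2$;*
3. *for each equation, $\sum_a L(\mathbf 1_a)=1$, where $a$ ranges over the satisfying assignments to its variables.*

## 3. The gap between small and large rank

Let $\Gamma$ and $Q_1,\dots,Q_M$ be as in Theorem 4, and take the system of $m$ equations given by Theorem 5. Let $A_j$ be the set of satisfying assignments to the variables of the $j$-th equation.

Define a graph $G$ whose nodes are the pairs $(v,a)$ with $v\in Q_j$ and $a\in A_j$ for some $j\le m$. Two distinct nodes $(v,a)$ and $(v',a')$ are adjacent if at least one of the following holds:

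- $v=v'$;
- $vv'\in E(\Gamma)$;
- $a$ and $a'$ give different values to some variable.

The number $N$ of nodes of $G$ satisfies
$$cM\le N\le 2^tM^{1+\eta}. \tag{2}$$

**Lemma 6.** $\alpha(G)\le\alpha(\Gamma)$.

*Proof.* The first coordinates of the nodes in a stable set of $G$ are distinct and pairwise nonadjacent in $\Gamma$. ∎

**Lemma 7.** *If $\alpha(\Gamma)=M$, then $r_{\rm Las}(G)>\lfloor cm/(2t)\rfloor$.*

*Proof.* Choose a stable set $\{v_1,\dots,v_M\}$ of $\Gamma$ with $v_j\in Q_j$, and let
$$W=\{(v_j,a): j\le m,\ a\in A_j\}.$$
Two nodes of $W$ are adjacent exactly when their assignments disagree on a variable. A stable set of size $m$ in $W$ would therefore yield a solution of the system. Hence the inequality
$$\sum_{w\in W}x_w\le m-1 \tag{3}$$
is valid for $\mathrm{STAB}(G)$.

Put $k=\lfloor cm/(2t)\rfloor$. For $S\subseteq W$ let $f_S=\prod_{(v,a)\in S}\mathbf 1_a$. For $S\not\subseteq W$ let $f_S=0$. Then $\deg f_S\le t|S|$ and $f_Sf_{S'}=f_{S\cup S'}$. Also $f_S=0$ whenever $S$ contains an edge.

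Define $y_S=L(f_S)$ for $|S|\le 2k$. We have $y_\emptyset=1$. For any real coefficients $\lambda_S$ indexed by the sets of size at most $k$,
$$\sum_{S,S'}\lambda_S\lambda_{S'}\,y_{S\cup S'}=L\Big(\Big(\sum_S\lambda_Sf_S\Big)^2\Big)\ge0 .$$
So $y$ defines a point of $\mathrm{Las}^k(G)$. By property 3 of $L$, its coordinates on $W$ add up to $m$. This point violates (3). ∎

*Proof of Theorem 1.* Take $\eta=\varepsilon/2$. We may assume that $M$ is larger than any fixed constant, since smaller instances can be solved directly.

If $\alpha(\Gamma)\le M^\eta$, then Theorem 3, Lemma 6 and (2) show that both ranks of $G$ are at most $M^\eta\le N^\varepsilon$.

If $\alpha(\Gamma)=M$, then Theorem 3 and Lemma 7 show that both ranks are at least $c^2M/(2t)-1$. By (2), this is $\Omega(N^{1/(1+\eta)})$, and hence at least $N^{1-\varepsilon}$ for large $M$. The result follows from Theorem 4. ∎

## 4. Graphs with prescribed $\mathrm{LS}_+$-rank

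For $p\ge0$, let $\mathcal D_p$ be the family of graphs built as follows.

- There is a clique $K$, partitioned into sets $K^l$ and $K^r$, each of size at least $p+2$.
- There are $p$ further disjoint induced paths $P_i=l_ih_ir_i$, for $i=1,\dots,p$.
- Each $l_i$ is complete to $K^l$, and each $r_i$ is complete to $K^r$.
- For $i\ne j$, the set $\{l_i,r_i\}$ is complete to $\{l_j,r_j\}$.

There are no other edges. These graphs arise from a complete graph by stretching $p$ of its nodes, in the sense of [13, 2, 1], where we allow $l_i$ and $r_i$ to have common neighbours besides $h_i$.

Let $G\in\mathcal D_p$. A stable set has two nodes on at most one of the paths $P_i$. If it does have two nodes on a path, it misses $K$. It follows that $\alpha(G)=p+1$.

**Proposition 8.** *For every $G\in\mathcal D_p$, some point of $\mathrm{LS}_+^p(G)$ violates the inequality $\sum_v x_v\le p+1$.*

This is a variant of the lower bound of Au and Tunçel [1] for stretched cliques. The large clique $K$ allows a short proof, which we give in Section 5.

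We also need the standard description of certain faces of the relaxations. Let $G'$ be an induced subgraph of $G$. Let $S\subseteq V(G)\setminus V(G')$ be a stable set with no neighbour in $G'$. Define a linear map $\iota$ that extends a vector $x\in\mathbb R^{\{0\}\cup V(G')}$ by the value $x_0$ on $S$ and by $0$ on the remaining nodes.

**Lemma 9.** $\iota(\mathcal K^k(G'))\subseteq\mathcal K^k(G)$ *for every $k\ge 0$.*

*Proof.* The case $k=0$ is immediate. Suppose the statement holds for $k$, and let $Y$ be a positive semidefinite matrix satisfying (1) for $G'$. The matrix $\tilde Y=\iota Y\iota^{\top}$ is positive semidefinite, and
$$\tilde Ye_0=\operatorname{diag}(\tilde Y)=\iota(Ye_0).$$
For $v\in V(G')$, the vectors $\tilde Ye_v$ and $\tilde Y(e_0-e_v)$ are the images under $\iota$ of the corresponding vectors of $Y$. For every other node $v$, one of the two vectors is $0$ and the other is $\iota(Ye_0)$. By the induction hypothesis, all these vectors belong to $\mathcal K^k(G)$. ∎

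*Proof of Theorem 2.* Let $V(\Gamma)=\{1,\dots,n\}$. Start with the member of $\mathcal D_n$ in which $|K^l|=|K^r|=n+2$. For each edge $ij$ of $\Gamma$, make $P_i$ complete to $P_j$. Call the resulting graph $S(\Gamma)$. It has $5n+4$ nodes. Put $p=\alpha(\Gamma)$.

The indices of the paths met by a stable set of $S(\Gamma)$ form a stable set of $\Gamma$. As before, a stable set has two nodes on at most one path, and in that case it misses $K$. Hence $\alpha(S(\Gamma))\le p+1$, and Theorem 3 gives $r_+(S(\Gamma))\le p+1$.

Now let $I$ be a maximum stable set of $\Gamma$. The clique $K$ and the paths $P_i$, $i\in I$, induce a member of $\mathcal D_p$. By Proposition 8 and Lemma 9 with $S=\emptyset$, some point of $\mathrm{LS}_+^p(S(\Gamma))$ has coordinate sum larger than $p+1$. This point is not in $\mathrm{STAB}(S(\Gamma))$. Therefore $r_+(S(\Gamma))\ge p+1$. ∎

## 5. Results on the $\mathrm{LS}_+$ operator

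In this section we prove Proposition 8. For $G\in\mathcal D_p$, let $\mathcal T(G)$ be the family of stable sets of size $p+1$. Put
$$H=\{h_1,\dots,h_p\},\qquad \sigma=(p+1)e_0-\sum_{v\in V(G)}e_v,\qquad u(G)=\sum_{T\in\mathcal T(G)}z_T .$$
We must find $w\in\mathcal K^p(G)$ with $\sigma^{\top}w<0$. Such a vector is nonzero, so $w_0>0$, and $w/w_0$ gives the required point.

### 5.1. The facet

**Lemma 10.** *The vectors $z_T$, $T\in\mathcal T(G)$, span the hyperplane $\sigma^\perp$.*

*Proof.* All these vectors lie in $\sigma^\perp$, which has dimension $|V(G)|$. Fix $c^l\in K^l$ and $c^r\in K^r$, and write $H_i=H\setminus\{h_i\}$. The following $|K|+3p=|V(G)|$ sets belong to $\mathcal T(G)$:
$$H\cup\{c\}\ \ (c\in K),\qquad H_i\cup\{l_i,c^r\},\qquad H_i\cup\{r_i,c^l\},\qquad H_i\cup\{l_i,r_i\}\qquad(1\le i\le p).$$

Suppose that $y\in\mathbb R^{V(G)}$ has sum zero on each of them. The sets of the first kind show that $y$ takes a constant value $\gamma$ on $K$, with $y(H)=-\gamma$. The next two kinds give $y_{l_i}=y_{r_i}=y_{h_i}$. The last kind then gives $y_{h_i}=\gamma$. Thus $(p+1)\gamma=0$, and $y=0$. So the incidence vectors of these sets are linearly independent, and so are the corresponding vectors $z_T$. ∎

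**Lemma 11.** *If $\mathcal K^k(G)$ contains a vector $w$ with $\sigma^\top w<0$, then $u(G)$ is an interior point of $\mathcal K^k(G)$.*

*Proof.* We have $\sigma^\top z_\emptyset>0$. By Lemma 10, any vector $d$ can therefore be written as a nonnegative multiple of $w$ or of $z_\emptyset$, plus a linear combination of the $z_T$ with $T\in\mathcal T(G)$. For small $\varepsilon>0$, the vector $u(G)+\varepsilon d$ is then a nonnegative combination of $w$, $z_\emptyset$ and these $z_T$, so it lies in $\mathcal K^k(G)$. Since this holds for every $d$ and the cone is convex, the lemma follows. ∎

### 5.2. The certificate

*Proof of Proposition 8.* We use induction on $p$. For $p=0$, the graph is a clique with at least four nodes, and the point with all coordinates equal to $1/2$ violates the inequality.

Let $p\ge1$ and put $b=p+1$. Choose $\mu$ with $1/b^2<\mu<1/b$. For $\varepsilon>0$ consider
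$$Y=A+\varepsilon B,\qquad A=\sum_{T\in\mathcal T(G)}z_Tz_T^{\top},\qquad B=\mu\, z_\emptyset z_\emptyset^{\top}-z_Hz_H^{\top}.$$
Clearly $Y$ is symmetric and $Ye_0=\operatorname{diag}(Y)$. Since $\sigma^\top z_\emptyset=b$ and $\sigma^\top z_H=1$,
$$\sigma^\top Ye_0=\varepsilon(\mu b-1)<0 .$$
It remains to show that $Ye_0\in\mathcal K^p(G)$ for small $\varepsilon$. This follows from the next two claims.

**Claim 12.** *For all sufficiently small $\varepsilon>0$, the matrix $Y$ is positive definite.*

*Proof.* By Lemma 10, $A$ is positive semidefinite and its kernel is spanned by $\sigma$. Write $Y$ in a basis consisting of $\sigma$ and a basis of $\sigma^\perp$. For small $\varepsilon$, the block on $\sigma^\perp$ is positive definite with bounded inverse. The off-diagonal block is $O(\varepsilon)$. The Schur complement is therefore
$$\varepsilon\,\sigma^\top B\sigma-O(\varepsilon^2)=\varepsilon(\mu b^2-1)-O(\varepsilon^2),$$
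which is positive for small $\varepsilon$. ∎

**Claim 13.** *For all sufficiently small $\varepsilon>0$ and every node $v$, both $Ye_v$ and $Y(e_0-e_v)$ belong to $\mathcal K^{p-1}(G)$.*

*Proof.* Let $\mathcal T_v$ consist of the sets $T\in\mathcal T(G)$ that agree with $H$ at $v$, that is, $v\in T$ if and only if $v\in H$. One of the two vectors in the claim is
$$\sum_{T\in\mathcal T(G)\setminus\mathcal T_v}z_T$$
and the other is
$$\sum_{T\in\mathcal T_v}z_T-\varepsilon z_H ,$$
except that $Y(e_0-e_v)$ has the additional term $\varepsilon\mu z_\emptyset$. Each $z_T$, including $z_\emptyset$, lies in $\mathcal K^{p-1}(G)$. So it suffices to treat the second displayed vector.

If $v$ lies on one of the paths, let $P_i$ be that path. If $v\in K$, take $i=1$. Let $G'$ be obtained from $G$ by deleting $P_i$ and $v$. Each part of $K$ loses at most one node, so $G'\in\mathcal D_{p-1}$.

By the induction hypothesis and Lemma 11, $u(G')$ is an interior point of $\mathcal K^{p-1}(G')$. Hence, for small $\varepsilon$,
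$$u(G')-\varepsilon z_{H\setminus\{h_i\}}\in\mathcal K^{p-1}(G').$$
The node $h_i$ has no neighbour in $G'$. Applying Lemma 9 with $S=\{h_i\}$, we obtain
$$\sum_{T'\in\mathcal T(G')}z_{T'\cup\{h_i\}}-\varepsilon z_H\in\mathcal K^{p-1}(G).$$
The sets $T'\cup\{h_i\}$ are distinct members of $\mathcal T_v$. Adding the vectors $z_T$ of the remaining members of $\mathcal T_v$ proves the claim. ∎

This completes the proof of Proposition 8. ∎

## 6. Conclusions and further results

The graphs in Theorem 1 do not depend on the choice of hierarchy, so the result extends to everything between the two that we have considered.

**Corollary 14.** *Let $R^k(G)$ be a hierarchy of relaxations of $\mathrm{STAB}(G)$ such that, for some constant $C$ and all $k\geq1$,*
$$\mathrm{Las}^{Ck}(G)\subseteq R^k(G)\subseteq \mathrm{LS}_+^k(G).$$
*Unless $\mathrm P=\mathrm{NP}$, for no $\varepsilon>0$ can the least $k\ge 1$ with $R^k(G)=\mathrm{STAB}(G)$ be approximated within $N^{1-\varepsilon}$ in polynomial time.*

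*Proof.* This least $k$ lies between $r_{\rm Las}(G)/C$ and $\max\{1,r_+(G)\}$. Apply Theorem 1 with $\varepsilon/3$ in place of $\varepsilon$. ∎

Theorem 2 also transfers finer hardness results from the stability number to the $\mathrm{LS}_+$-rank. Combining it with the corresponding results for $\alpha$ in [4], [3] and [16] gives the following.

**Corollary 15.**

1. *Deciding whether $r_+(G)\ge k$ is W[1]-hard with parameter $k$.*
2. *Under the Exponential Time Hypothesis, this problem has no algorithm with running time $f(k)N^{o(k)}$, for any computable function $f$.*
3. *Deciding whether $r_+(G)$ is odd is hard for the class $\Theta_2^p$.*

Two questions are not settled here. Our reductions let the rank grow with the input, so they do not determine the complexity of deciding $r_+(G)\le k$ or $r_{\rm Las}(G)\le k$ for a fixed $k$. They also give no matching upper bound for computing either rank exactly. In particular, we do not know whether that problem is PSPACE-hard.
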